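\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\title{Finitely generated modules whose factors are extending have finite uniform dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all factors of a module $M$ have finite uniform
dimension if and only if every closed submodule of every factor of
$M$ has a finitely generated essential submodule. In particular, a
finitely generated module whose factors are extending is a finite
direct sum of uniform modules. This settles the problem left open by
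the Osofsky--Smith theorem. It follows that a finitely generated
injective module over a right hereditary ring has a semiperfect
endomorphism ring, and we obtain the same conclusion for any finitely
generated module whose pure factors are pure-injective. Finally, we
determine all rings whose cyclic modules are automorphism-invariant,
which answers a question of Singh and Srivastava.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

\noindent Rings are associative with identity, and modules are right
modules unless the contrary is stated. A module is extending (or CS)
if each of its submodules is essential in a direct summand. Injective
and quasi-injective modules are examples.

Osofsky \cite{O} proved that a ring whose cyclic modules are
injective is semisimple artinian. The main point is that such a ring
has finite uniform dimension. Osofsky and Smith \cite{OS} turned this
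into a statement about modules: a cyclic module $M$ is a finite
direct sum of uniform modules provided that every factor of
\emph{every cyclic submodule} of $M$ is extending. Their theorem is a
basic tool in the study of rings through their cyclic modules (see
\cite{ext}, \cite{JST}). Dung \cite{D} weakened the extending
condition in it to a condition on generators of closed submodules,
and Albu \cite{A} carried it over to modular lattices. These results
retain a hypothesis on submodules of $M$. One can dispense with that
hypothesis when $M$ is projective \cite[Corollary 9.3]{ext}, but the
general problem has remained (see \cite{ext}):\\

(Q1) If every factor of a cyclic, or finitely generated, module $M$
is extending, is $M$ a direct sum of uniform modules?\\

\noindent G\'omez Pardo and Guil Asensio \cite{GG2} showed, under a
uniqueness condition on essential closures, that an infinite
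independent family in a finitely generated injective module gives
rise to a larger one in some factor. The recent preprint \cite{GGSG}
recalls (Q1) and treats a variant for pure submodules by way of
endoartinian modules. A module as in (Q1) need not be endoartinian,
as $\mathbb{Z}$ shows, and we make no use of that work.

There is a parallel problem for purity. Finitely \emph{presented}
modules whose pure factors are pure-injective were studied by G\'omez
Pardo, Dung and Wisbauer \cite{GDW}, and G\'omez Pardo and Guil
Asensio \cite{GG1} obtained indecomposable decompositions for them.
This leads to the second question below. The third is due to Singh
and Srivastava \cite{AS}. Recall that a module is
automorphism-invariant if every automorphism of its injective hull
maps it into itself.\\

(Q2) If every pure factor of a finitely generated module $M$ is
pure-injective, is $M$ a direct sum of indecomposable modules?\\

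(Q3) Over which rings is every cyclic module automorphism-invariant?\\

\noindent Er, Singh and Srivastava \cite{ESS} proved that a ring as
in (Q3) is the product of a semisimple artinian ring and a right
square-free ring whose idempotents are central. They left the second
factor undetermined.

We answer (Q1) and (Q2) affirmatively over every ring. Both answers
come from one finiteness criterion, proved in Section 2, which also
characterizes the modules all of whose factors have finite uniform
dimension. In Section 4 we give a complete list of the rings in (Q3).

A complement of $B$ in $M$ is a submodule maximal with respect to
having zero intersection with $B$. A submodule is closed if it has no
proper essential extension in $M$, and a closure of $A$ in $M$ is a
closed submodule in which $A$ is essential. A module has finite
uniform dimension if it contains no infinite independent family of
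nonzero submodules. It is \emph{essentially finitely generated} if it
has a finitely generated essential submodule. An infinite direct sum
of nonzero modules is never essentially finitely generated. A pure
factor of $M$ is a factor by a pure submodule. A module is square-free
if it has no nonzero submodule of the form $A\oplus A'$ with
$A\cong A'$. We write $J(R)$ for the Jacobson radical of $R$.

For (Q2) we need these notions in a Grothendieck category, where an
object is finitely generated if it is not a directed union of proper
subobjects. A reader interested only in (Q1) and (Q3) may take all
objects to be modules.

\section{A finiteness theorem for factor modules}

We begin with the properties of closed subobjects that will be used.

\begin{lemma}\label{closed} The following hold for an object $X$ of a
Grothendieck category.
\begin{itemize}
\item[(i)] The closed subobjects of $X$ are exactly the complements,
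and every subobject has a closure. If $A\cap B=0$, then $A$ lies in a
complement of $B$.
\item[(ii)] A closed subobject of a closed subobject of $X$ is closed in $X$.
\item[(iii)] If $N\subseteq K$ and $K$ is closed in $X$, then $K/N$ is closed in $X/N$.
\item[(iv)] If $(A_i)$ is an independent family and $A_i$ is essential
in $A_i'\subseteq X$, then $(A_i')$ is independent and $\bigoplus A_i$
is essential in $\bigoplus A_i'$.
\item[(v)] If $X=\bigoplus X_i$ and $K_i$ is closed in $X_i$, then
$K=\bigoplus K_i$ is closed in $X$.
\end{itemize}
\end{lemma}

\emph{Proof.} Parts $(i)$--$(iv)$ are standard (see \cite{ext}). They
depend only on the modular law and on the fact that intersection
distributes over directed unions, so they hold in any Grothendieck
category.

For $(v)$, choose $Q_i$ such that $K_i$ is a complement of $Q_i$ in
$X_i$. The image of $Q_i$ is then essential in $X_i/K_i$. By $(iv)$,
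the image of $Q=\bigoplus Q_i$ is essential in $X/K$. If $K$ is
essential in $K'\subseteq X$, then $K'\cap Q=0$. Hence
$K'\cap(K+Q)=K$, and so $K'=K$.\qed\\

The next proposition is the core of the paper. From \cite{O} and
\cite{OS} we borrow the device of dividing an infinite independent
family into infinitely many infinite parts and taking closures. The
new step is to do this simultaneously at all nodes of an infinite
tree. Each node is enlarged by means of the nodes immediately below
it, and the process can then be continued transfinitely without end.
For (Q1), the class $\mathcal P$ will consist of all modules, and
every reference to it may be ignored.

\begin{proposition}\label{core} Let $\mathcal P$ be a class of objects
of a Grothendieck category which contains $0$ and is closed under
isomorphisms, extensions and directed unions. Let $M$ be an object
such that, for every subobject $N\in\mathcal P$ of $M$, each closed
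subobject of $M/N$ is essentially finitely generated and belongs to
$\mathcal P$. Then $M$ has finite uniform dimension.
\end{proposition}

\emph{Proof.} Note that $\mathcal P$ is closed under direct sums.
Suppose that $M$ has infinite uniform dimension. Let $\Sigma$ be the
set of finite sequences of natural numbers, and let $sm$ denote the
sequence $s$ followed by $m\in\mathbb N$.

\medskip
\emph{Step 1: a tree of closed subobjects.} We define closed
subobjects $X_s$ of $M$ $(s\in\Sigma)$, all of infinite uniform
dimension, starting with $X_\emptyset=M$. Given $X_s$, Lemma
\ref{closed} provides a countably infinite independent family of
nonzero closed subobjects of $X_s$. Divide it into infinitely many
infinite subfamilies. Let $K_s$ be the sum of the first subfamily,
and let $X_{s0},X_{s1},\ldots$ be closures in $X_s$ of the sums of the
others. Then $K_s,X_{s0},X_{s1},\ldots$ are independent. Put
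\[D_s=\bigoplus_{m\in\mathbb N}X_{sm}\subseteq X_s.\]
The hypothesis, with Lemma \ref{closed} $(ii)$ and $(iii)$, gives the
following.
\begin{itemize}
\item[$(*)$] If $N\subseteq X_s$ and $N\in\mathcal P$, then every
closed subobject of $X_s/N$ is essentially finitely generated and
belongs to $\mathcal P$.
\end{itemize}

\medskip
\emph{Step 2: a maximal family.} For a family $L=(L_s)_{s\in\Sigma}$
of subobjects $L_s\subseteq X_s$, write
\[\widehat L_s=(L_s+D_s)/D_s\cong L_s/(L_s\cap D_s).\]
Let $\Gamma$ be the set of those families for which, for all
$s\in\Sigma$,
\begin{itemize}
\item[(a)] $L_s$ and $L_s\cap D_s$ belong to $\mathcal P$,
\item[(b)] $L_s\cap D_s\subseteq\bigoplus_m L_{sm}$, and
\item[(c)] $\widehat L_s$ is not essentially finitely generated.
\end{itemize}
The family $(K_s)$ is in $\Gamma$, since $K_s\cap D_s=0$ and $K_s$ is
an infinite direct sum of nonzero closed subobjects of $M$. Write
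$L<L'$ if, for every $s$, we have $L_s\subseteq L_s'$ and
$\widehat L_s$ is not essential in $\widehat{L}'_s$. This is a strict
partial order on $\Gamma$.

Consider a nonempty chain $(L^j)$ in $\Gamma$ with no largest member,
and put $L_s=\bigcup_jL^j_s$. Since
$L_s\cap D_s=\bigcup_j(L^j_s\cap D_s)$, conditions (a) and (b) hold
for $L$. No $\widehat L^j_s$ is essential in $\widehat L_s$, because
it already fails to be essential in a later member of the chain. Every
finitely generated subobject of $\widehat L_s$ lies in some
$\widehat L^j_s$, so (c) holds too. Thus $L$ is an upper bound of the
chain in $\Gamma$.

By Zorn's lemma, $\Gamma$ has a maximal member, which we now call $L$.
We will construct $L'\in\Gamma$ with $L<L'$.

\medskip
\emph{Step 3: enlarging each $L_s$ away from $D_s$.} For each $s$ put
$I_s=L_s\cap D_s$. In $X_s/I_s$, choose a complement $G_s/I_s$ of
$D_s/I_s$ containing $L_s/I_s$. Thus
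\begin{equation}\label{e1}
L_s\subseteq G_s\subseteq X_s,\qquad G_s\cap D_s=I_s.
\end{equation}
By (a) and $(*)$, the object $G_s/I_s$ is essentially finitely
generated and lies in $\mathcal P$. Hence $G_s\in\mathcal P$. By (c),
$L_s/I_s$ is not essentially finitely generated, so $G_s\neq L_s$.
Lemma \ref{closed} $(iii)$ now shows that, for every $s\in\Sigma$,
\begin{equation}\label{e2}
G_s/L_s \text{ is a nonzero closed subobject of } X_s/L_s.
\end{equation}

\medskip
\emph{Step 4: restoring condition} (c). Fix $s$ and let
$P=\bigoplus_mL_{sm}$. Then $P\in\mathcal P$ by (a), and
$I_s\subseteq P\subseteq D_s$ by (b). Put
\[\overline X=X_s/P,\qquad \overline D=D_s/P,\qquad \overline G=(G_s+P)/P.\]
By (\ref{e1}) and the modular law, $(G_s+P)\cap D_s=I_s+P=P$. Thus
$\overline G\cap\overline D=0$. Also $G_s\cap P=I_s$, so
$\overline G\cong G_s/I_s$ belongs to $\mathcal P$.

Identify $\overline D$ with $\bigoplus_mX_{sm}/L_{sm}$. Partition
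$\mathbb N$ into infinite sets $N_0,N_1,\ldots$, and set
\[B_i=\bigoplus_{m\in N_i}G_{sm}/L_{sm},\qquad B=\bigoplus_{i\in\mathbb N}B_i.\]
Apply (\ref{e2}) at the nodes $sm$. It shows that no $B_i$ is
essentially finitely generated and, by Lemma \ref{closed} $(v)$, that
$B$ is closed in $\overline D$.

Choose successively a complement $C$ of $\overline G$ in $\overline X$
containing $\overline D$, a closure $T$ of $B$ in $C$, and a closure
$T_i$ of $B_i$ in $T$ for each $i$. The $T_i$ are independent and
closed in $\overline X$. By $(*)$, each $T_i$ lies in $\mathcal P$ and
is essentially finitely generated. In particular, $T_i\ne B_i$.
Moreover, $T\cap\overline D$ is an essential extension of $B$ in
$\overline D$, so $T\cap\overline D=B$. Define $L_s'$ by
\[P\subseteq L'_s\subseteq X_s,\qquad L_s'/P=\overline G\oplus\bigoplus_{i}T_i.\]
Then $L'_s\in\mathcal P$ and $L_s\subseteq G_s\subseteq L_s'$.

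The modular law gives $(L_s'/P)\cap C=\bigoplus_iT_i$, which lies
between $B$ and $T$. As $\overline D\subseteq C$, it follows that
$(L'_s/P)\cap\overline D=B$. Therefore
\begin{equation}\label{e3}
L_s'\cap D_s=\bigoplus_mG_{sm},\qquad
\widehat L'_s\cong\overline G\oplus\bigoplus_i T_i/B_i,
\end{equation}
and the isomorphism carries $\widehat L_s$ into $\overline G$.

Carry out this construction for every $s$. Since $G_{sm}\in\mathcal P$
and $G_{sm}\subseteq L'_{sm}$, the first formula of (\ref{e3}) gives
(a) and (b) for $L'$. Since all the $T_i/B_i$ are nonzero, the second
formula gives (c) and shows that $\widehat L_s$ is not essential in
$\widehat L_s'$. Thus $L'\in\Gamma$ and $L<L'$, contrary to the
maximality of $L$.\qed

\begin{theorem}\label{qfd} The following are equivalent for a module $M$:
\begin{itemize}
\item[(i)] Every factor of $M$ has finite uniform dimension.
\item[(ii)] Every closed submodule of every factor of $M$ is
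essentially finitely generated.
\end{itemize}
\end{theorem}

\emph{Proof.} In a module of finite uniform dimension, every submodule
is an essential extension of a finite direct sum of cyclic modules. So
$(i)$ implies $(ii)$. For the converse, apply Proposition \ref{core}
to each factor of $M$, with $\mathcal P$ the class of all modules.\qed\\

We can now answer (Q1).

\begin{theorem}\label{main} Let $M$ be a finitely generated module all
of whose factors are extending. Then $M$, and each factor of $M$, is a
finite direct sum of uniform modules.
\end{theorem}

\emph{Proof.} A closed submodule of a factor of $M$ is a direct
summand of that factor, so it is finitely generated. By Theorem
\ref{qfd}, each factor has finite uniform dimension, and is therefore
a finite direct sum of indecomposable modules. These summands are
extending, and an indecomposable extending module is uniform.\qed

\begin{remark} \emph{Neither hypothesis of Theorem \ref{main} can be
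omitted. All factors of a semisimple module of infinite length are
extending. An infinite product of fields is a cyclic injective module
over itself, and it has infinite uniform dimension.}
\end{remark}

\section{Modules with injective, pure-injective or automorphism-invariant factors}

Our first application needs no finite presentation or projectivity
assumption.

\begin{corollary}\label{her} If all factors of a finitely generated
module $M$ are quasi-injective, then $\End(M)$ is semiperfect. In
particular, a finitely generated injective module over a right
hereditary ring is a finite direct sum of indecomposable modules.
\end{corollary}

\emph{Proof.} By Theorem \ref{main}, $M$ is a finite direct sum of
uniform quasi-injective modules, and these have local endomorphism
rings. Over a right hereditary ring, factors of injective modules are
injective.\qed\\

For (Q2) we use the embedding of Gruson and Jensen; see
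\cite[Section 12.1]{P}. Let $\mathcal A$ be the Grothendieck category
of additive functors from finitely presented left $R$-modules to
abelian groups. The functor $M\mapsto M\otimes_R-$ from right
$R$-modules to $\mathcal A$ is fully faithful, right exact, and
preserves direct limits. Up to isomorphism, its image consists of the
objects $Q$ with $\operatorname{Ext}^1(F,Q)=0$ for all finitely
presented $F\in\mathcal A$. A module $M$ is pure-injective if and only
if $M\otimes_R-$ is injective in $\mathcal A$.

\begin{theorem}\label{pure} Let $M$ be a finitely generated module
such that $M/N$ is pure-injective for every pure submodule $N$. Then
$M$ is a finite direct sum of modules with local endomorphism rings.
\end{theorem}

\emph{Proof.} Let $\mathcal P$ be the class of objects of $\mathcal A$
isomorphic to $N\otimes_R-$ for some module $N$. It is closed under
extensions by the description in terms of $\operatorname{Ext}^1$. It
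is closed under directed unions because the embedding is fully
faithful and preserves direct limits. It also contains all injective
objects.

Put $E=M\otimes_R-$. This object is finitely generated, being a factor
of a representable functor $R^n\otimes_R-$. Let $Q\in\mathcal P$ be a
subobject of $E$. By fullness, its inclusion in $E$ has the form
$f\otimes_R-$ for a homomorphism $f:N\rightarrow M$. Since
$f\otimes_R-$ is monic, $f$ is a pure monomorphism. Hence
$E/Q\cong(M/f(N))\otimes_R-$ is injective. Its closed subobjects are
therefore direct summands, so they are finitely generated and belong
to $\mathcal P$.

By Proposition \ref{core}, the injective object $E$ has finite uniform
dimension. Thus it is a finite direct sum of indecomposable injective
objects, and $\End(M)\cong\End(E)$ is semiperfect. The conclusion
follows.\qed

\begin{corollary} Over a ring of right pure global dimension at most
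one, every finitely generated pure-injective module has a semiperfect
endomorphism ring.
\end{corollary}

\emph{Proof.} Over such a ring, pure factors of pure-injective modules
are pure-injective.\qed\\

In \cite[Proposition 13]{ESS}, a cyclic module with
automorphism-invariant factors is decomposed under the additional
assumption that it generates its cyclic subfactors. Theorem \ref{main}
gives a decomposition without any condition on subfactors.

\begin{corollary} If all factors of a finitely generated module $M$
are automorphism-invariant, then $M=X\oplus Y$, where $X$ is a
quasi-injective finite direct sum of uniform modules and $Y$ is
square-free.
\end{corollary}

\emph{Proof.} The proof of \cite[Theorem 3]{ESS} gives $M=X\oplus Y$
with $Y$ square-free and $X=A\oplus B\oplus B'$ quasi-injective, where
$A\cong B$ and $B'$ embeds in $B$. For $N\subseteq A$, the module
$A/N\oplus B$ is a factor of $M$, so $A/N$ is $B$-injective by
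\cite[Lemma 2]{ESS}. Thus $A/N$ is $A$-injective, and hence
quasi-injective. By Theorem \ref{main}, $A$ has finite uniform
dimension, and so does $X$.\qed

\section{The classification of rings with automorphism-invariant cyclic modules}

A module $M$ is pseudo-injective if each monomorphism from a submodule
of $M$ into $M$ is the restriction of an endomorphism. This is
equivalent to automorphism-invariance \cite[Theorem 16]{ESS}, and we
use the two terms interchangeably. In particular, the class of rings
in (Q3) is closed under factor rings and finite products.

A ring whose cyclic modules are quasi-injective is called a qc-ring.
Koehler \cite{K} proved that this condition is left-right symmetric,
and that the local qc-rings are exactly the duo maximal valuation
rings of rank zero. Here duo means that all one-sided ideals are
two-sided. Boolean rings furnish further examples for (Q3), as
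\cite[Example 9]{ESS} suggests.

The two kinds of rings can also be glued together. Let $B$ be a
Boolean ring with a ring homomorphism $\varepsilon:B\rightarrow\F$,
and let $L$ be a local ring with $L/J(L)=\F$. Put
\[B\times_{\F}L=\{(b,l)\in B\times L:\ \varepsilon(b)=l+J(L)\}.\]
If $\Ker(\varepsilon)$ is principal, this ring is just the product of
$L$ and a Boolean ring (possibly zero).

\begin{theorem}\label{cyc} Every cyclic right $R$-module is
automorphism-invariant if and only if $R$ is a finite direct product
of rings of the following types:
\begin{itemize}
\item[(i)] simple artinian rings,
\item[(ii)] local qc-rings,
\item[(iii)] Boolean rings,
\item[(iv)] rings $B\times_{\F}L$, where $B$ is Boolean,
$\Ker(\varepsilon)$ is not principal, and $L$ is a local qc-ring with
residue field $\F$.
\end{itemize}
\end{theorem}

The proof requires three lemmas.

\begin{lemma}\label{loc} Let $L$ be a local ring whose cyclic modules
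are automorphism-invariant. Then its right ideals form a chain, and
$L$ is a qc-ring.
\end{lemma}

\emph{Proof.} Write $J=J(L)$, and suppose that $a\notin bL$ and
$b\notin aL$. Then $a$ and $b$ give a basis of $(aL+bL)/(aJ+bJ)$ over
$L/J$. So the indecomposable module $L/(aJ+bJ)$ is neither square-free
nor uniform. This is impossible: by \cite[Theorem 3]{ESS}, an
indecomposable automorphism-invariant module is square-free or
quasi-injective, and in the latter case it is uniform. Hence the right
ideals form a chain.

Every nonzero cyclic module $M$ is now uniform. Let
$\iota:A\rightarrow M$ be the inclusion of a submodule and let
$f:A\rightarrow M$ be a homomorphism. The kernels of $f$ and $\iota-f$
have zero intersection, so one of these maps is monic and extends to
$M$. In either case $f$ extends.\qed\\

For the next two lemmas, let $T$ be a nonzero ring whose cyclic
modules are automorphism-invariant and whose idempotents are central.
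We use its Pierce representation \cite{Pi}. Let $X$ be the Stone space
of maximal ideals of the Boolean ring of idempotents of $T$, so that
idempotents correspond to clopen subsets of $X$. For $x\in X$, put
$T_x=T/xT$, and denote the image of $t\in T$ in this nonzero ring by
$t_x$. Then $t_x=0$ if and only if $te=0$ for some idempotent $e$ with
$e_x=1$. Thus an equation which holds at $x$ holds on a neighborhood
of $x$, and an element which vanishes at every point is zero.

Guil Asensio and Srivastava \cite{GS} proved that every endomorphism
of an automorphism-invariant module is the sum of an idempotent and a
unit. Apply this to $T_T$. As idempotents of $T$ map to $0$ or $1$ in
$T_x$, one of $t_x$ and $1-t_x$ is always a unit. Hence each $T_x$ is
local, and Lemma \ref{loc} applies to it.

\begin{lemma}\label{unit} For every unit $u$ of $T$, the set
$Z=\{x\in X:u_x\ne1\}$ is finite.
\end{lemma}

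\emph{Proof.} The set $Z$ is closed. Let $Y\subseteq Z$ be closed, and
let $O$ and $O'$ be disjoint relatively open subsets of $Y$. We claim
that their closures are disjoint.

Let $I$ and $I'$ be the ideals of elements vanishing on $O'$ and on
$O$, respectively, and put $K=I\cap I'$. Left multiplication by $u$ on
$I/K$, together with the identity on $I'/K$, defines a monomorphism
$I/K\oplus I'/K\rightarrow T/K$. Since $T/K$ is pseudo-injective, this
map is left multiplication by some $w\in T$. For $x\in O$ there is an
idempotent $e\in I$ with $e_x=1$. Then $we-ue\in K$, so $w_x=u_x$. In
the same way, $w_x=1$ for $x\in O'$.

Put $a=w-1$ and $b=w-u$. At each point of $O$, the element $a$ is
nonzero and $b$ vanishes. At each point of $O'$ the reverse holds.
Suppose that $y$ lies in both closures. The right ideals of $T_y$ form
a chain, so by symmetry we may assume that $a_y=b_yt_y$ for some
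$t\in T$. This equation holds on a neighborhood of $y$, hence at a
point of $O$, which is absurd. The claim follows.

Taking $O'=Y\setminus\overline O$, we see that the closure of each open
subset of $Y$ is clopen in $Y$. Now let $C(Z)$ be the Boolean ring of
clopen subsets of $Z$. Its factor rings are the rings $C(Y)$ with
$Y\subseteq Z$ closed. An ideal of $C(Y)$ consists of the clopen sets
contained in some open set $O$, and it is essential in the direct
summand generated by $\overline O$. So all factors of the cyclic
$C(Z)$-module $C(Z)$ are extending. By Theorem \ref{main} (or, in this
special case, by \cite{OS}), it has finite uniform dimension.
Therefore $Z$ is finite.\qed

\begin{lemma}\label{fin} The set $W=\{x\in X:T_x\not\cong\F\}$ is finite.
\end{lemma}

\emph{Proof.} Otherwise there are pairwise disjoint clopen sets $U_n$
and points $x_n\in U_n\cap W$ $(n\in\mathbb N)$. A local ring other
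than $\F$ has a unit different from $1$. Lift such a unit of
$T_{x_n}$, and its inverse, to $T$. After shrinking $U_n$, we obtain
orthogonal idempotents $e_n$ and units $u_n$ of the rings $e_nT$ with
$(e_n)_{x_n}=1$ and $(u_n)_{x_n}\ne1$.

Let $H$ be a complement of $\bigoplus e_nT$ in $T_T$. Left
multiplication by $u_n$ on each $e_nT$, with the identity on $H$, is an
automorphism of an essential right ideal. By \cite{lz}, an isomorphism
between essential submodules of an automorphism-invariant module
extends to an automorphism. So there is a unit $u\in T$ with
$ue_n=u_n$ for all $n$. This contradicts Lemma \ref{unit}.\qed\\

\emph{Proof of Theorem \ref{cyc}.} Assume that the cyclic $R$-modules
are automorphism-invariant. By \cite[Theorem 12]{ESS}, $R$ is the
product of a semisimple artinian ring and a ring $T$ with central
idempotents. By Lemma \ref{fin}, $T$ is a finite product of rings for
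each of which $W$ has at most one point. So we may assume that
$|W|\le1$.

If $W$ is empty, then $T$ embeds in a product of copies of $\F$ and is
Boolean. Suppose that $W=\{x\}$, and put $L=T_x$. This is a local
qc-ring by Lemma \ref{loc}. If $x$ is isolated, then $T$ is the
product of $L$ and a Boolean ring.

Now let $x$ be non-isolated. If $t_x$ and $1-t_x$ were both units, the
same would be true at a nearby point $y\neq x$, where $T_y\cong\F$.
This cannot happen, so $L/J(L)=\F$. For $t\in T$ and $y\in X$, let
$\rho(t)(y)\in\F$ be the residue class of $t_y$. The function
$\rho(t)$ is continuous, because the set where $t$ is a unit and the
set where $1-t$ is a unit are both open. Let $B$ be the ring of
continuous functions $X\rightarrow\F$, and let $\varepsilon$ be
evaluation at $x$. Its kernel is not principal, since $x$ is not
isolated. The ring homomorphism
\[T\rightarrow B\times_{\F}L,\qquad t\mapsto(\rho(t),t_x),\]
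is injective, since $\rho(t)(y)=t_y$ for $y\ne x$. Its image projects
onto $L$ and contains $\Ker(\varepsilon)\times0$, which is the image of
the idempotents vanishing at $x$. So the map is onto, and $T$ is of
type $(iv)$.

For the converse, types $(i)$ and $(ii)$ are clear. We first make an
observation about an arbitrary ring $T$. Let $f:I\rightarrow T$ be a
monomorphism from a right ideal, and let $e\in I$ be a central
idempotent such that $eT$ is Boolean. Then $f(e)\in eT$, and
\[f(e-f(e))=f(e)(1-f(e))=0.\]
Hence $f(e)=e$. In particular, Boolean rings are pseudo-injective.
Their factor rings are Boolean, so type $(iii)$ is settled.

Let $T=B\times_{\F}L$ be of type $(iv)$, and put
$\mathfrak m=\Ker(\varepsilon)\times0$ and $\mathfrak j=0\times J(L)$.
Let $I$ be a right ideal. If
$I\subseteq\mathfrak m\oplus\mathfrak j$, the equation
$(b,l)(b,0)=(b,0)$ shows that
\begin{equation}\label{e4}
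I=I_0\oplus I_1,\qquad I_0\subseteq\mathfrak m,\quad I_1\subseteq\mathfrak j.
\end{equation}
Otherwise $I$ contains some $(b,l)$ with $l$ a unit. It then contains
the central idempotent $g=(b,l)(1,l^{-1})=(b,1)$, and
\begin{equation}\label{e5}
I=I_0\oplus gT,\qquad I_0=(1-g)I\subseteq\mathfrak m.
\end{equation}
As $L$ is duo, $I$ is two-sided in both cases. The ring $T/I$ is
$(B/I_0)\times_{\F}(L/I_1)$ in the first case and is Boolean in the
second. So every cyclic $T$-module is a factor ring which is either of
type $(iv)$ or a product of rings of types $(ii)$ and $(iii)$. It
therefore suffices to prove that $T_T$ is pseudo-injective.

Let $f:I\rightarrow T$ be a monomorphism. By the observation above,
$f$ is the identity on $I_0$. In case (\ref{e5}), $f$ is thus left
multiplication by $f(g)+1-g$.

In case (\ref{e4}), the right ideal $f(I_1)$ is annihilated by
$\mathfrak m$. A non-principal maximal ideal of a Boolean ring has zero
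annihilator, so $f(I_1)\subseteq\mathfrak j$. Identify $\mathfrak j$
with $J(L)$. Since $L_L$ is injective, $f$ acts on $I_1$ as left
multiplication by some $v\in L$, where we take $v=1$ if $I_1=0$. If
$I_1\ne0$, then $I_1$ is essential in $L$. Left multiplication by $v$
is then a monic endomorphism of the indecomposable injective module
$L_L$, so $v$ is a unit. In either case $(1,v)\in T$, and left
multiplication by $(1,v)$ extends $f$.\qed\\

The list in Theorem \ref{cyc} is closed under passing to opposite
rings, so we obtain the following.

\begin{corollary} All cyclic right modules over a ring are
automorphism-invariant if and only if all its cyclic left modules are.
\end{corollary}

The last example shows that type $(iv)$ is needed.

\begin{example} \emph{Let $B$ be the ring of eventually constant
sequences over $\F$, let $\varepsilon$ give the eventual value, and
put $R=B\times_{\F}\mathbb Z/4\mathbb Z$. By Theorem \ref{cyc}, all
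cyclic $R$-modules are automorphism-invariant. In any decomposition of
$R$ as a finite product of rings, one factor contains both the nonzero
nilpotent element $(0,2)$ and infinitely many orthogonal idempotents.
Hence $R$ is not a finite product of rings of types $(i)$--$(iii)$.}
\end{example}

\end{document}
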